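# Optimal pathwise rates for graphon-valued processes from population genetics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athreya, den Hollander and Röllin showed that dense random graphs driven by the Moran model converge weakly to a graphon-valued process, provided the connection probabilities are continuous and the population size $n$ tends to infinity before the number of types does. We find the optimal rate of this convergence, in cut distance and uniformly over the whole time axis, with no continuity in the types. For independently sampled initial types, the worst-case rate is $\sqrt{k/(n\log k)}$ with $k$ types, $2\le k\le n$, and $1/\sqrt{\log n}$ with no restriction on the types. It is $1/\sqrt n$, whatever the number of types, if the connection probability is a Lipschitz function of the two fitnesses. The proof rests on a new coupling of the Moran model with the Fleming–Viot diffusion. We also give bounds for arbitrary initial types and arbitrary fitness landscapes.

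## 1 Introduction

This paper determines how fast the graph processes of Athreya, den Hollander and Röllin [1] approach their graphon-valued limit. We first couple the Moran model and the Fleming–Viot diffusion for all time (Theorem 3.1). We then show that, in the worst case, a whole graph trajectory can be approximated as well as its initial state (Theorem 3.2). Finally, we treat arbitrary initial types and fitness landscapes (Corollary 3.3 and Theorem 3.4).

### 1.1 Background

In [1], the vertices of a graph are the $n$ individuals of a Moran model with $m+1$ types, and edge probabilities depend on fitness. Theorem 3.3 of [1] identifies the weak limit as $n\to\infty$ with $m$ fixed, and Theorem 3.4 of [1] then lets $m\to\infty$. Both assume continuous connection probabilities and landscapes, and neither gives a rate.

Later limit theorems cover general vertex-level fluctuations (Braunsteins, den Hollander and Mandjes [5]), multigraphs (Röllin and Zhang [18]) and co-evolving vertices and edges [2]. Greven, den Hollander, Klimovsky and Winter [12] construct Markovian limits from population models, and Féray and Rivera-Lopez [9] obtain graphon-valued Feller diffusions from vertex duplication. To our knowledge, no pathwise rate of convergence to a graphon-valued diffusion has been obtained. For the population alone, there are error bounds for smooth test functions at fixed times (Ethier and Norman [8]; Gackou, Guillin and Personne [11]), and Kasprzak [14] studies smooth path functionals of the two-type model.

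The closest quantitative result is static. Klopp and Verzelen [15] showed that one graph sampled from a $k$-step graphon has worst-case error of order $\sqrt{k/(n\log k)}$ in cut distance. This is a lower bound for our problem, and we attain it at all times simultaneously.

### 1.2 A short primer on the coupling

The following informal example explains the difficulty.

**Example 1.1.** Take two types. In the lookdown coupling of Donnelly and Kurtz [7], the Moran population is at each time a sample from the limiting population. The sampling error is of order $n^{-1/2}$ and is renewed on the time scale $1/n$, so one expects its supremum to be of order $\sqrt{\log n/n}$.

To avoid the logarithm, we let two populations share only $N\ll n$ individuals, called *leaders*. If $L$ is the frequency of a type among the leaders, then its frequency $Y$ in either population has drift $2N(L-Y)$, *whatever the size of that population*. The difference of the two frequencies therefore forgets its past in time $1/N$. Over such a short time, the two resampling noises can be matched through common Gaussian variables. $\square$

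We apply this idea to the sizes of all families at once. The resulting coupling does not look at the types, which is why no regularity in the types is needed.

### 1.3 Outline

Section 2 collects definitions and known facts. Section 3 states the results, Section 4 gives examples and remarks, and Section 5 contains the proofs.

## 2 Preliminaries

Throughout, $n\ge2$ and $\mu$ is a probability measure on $[0,1]$. The variables $\xi_1,\xi_2,\dots$ are i.i.d. with law $\mu$, and $\varepsilon_1,\varepsilon_2,\dots$ are uniform signs independent of each other and of everything else. We write $\|X\|_q$ for the $L^q$-norm of a random variable and $|v|_b$ for the $\ell^b$-norm of a vector. The constants $c,C>0$ are absolute. Those implicit in $\lesssim$ depend at most on a moment index $q$. In particular, $\mu$ may depend on $n$.

### 2.1 Graphons

A *kernel* is a symmetric Borel function $W\colon[0,1]^2\to[0,1]$. For a probability measure $z$ on $[0,1]$ with quantile function $\bar F$, let $[W,z]$ be the class of the graphon $W(\bar F(x),\bar F(y))$. Graphs are identified with their graphons. The cut distance is

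$$\delta_\square([W,z],[W',z'])=\inf_\pi\sup_{A,B}\Big|\int_{A\times B}\big(W(x,y)-W'(x',y')\big)\,\pi(dx,dx')\,\pi(dy,dy')\Big|,$$

where $\pi$ couples $z$ and $z'$, and $A,B\subset[0,1]^2$ are Borel. It does not depend on the probability spaces used to represent the two graphons, and it induces the topology of subgraph densities used in [1]; see [17]. We need two facts.

**(G1)** [17, Lemma 10.16] If $z_k$ is the empirical measure of $k\ge2$ independent draws from $z$, then $\delta_\square([W,z_k],[W,z])\le C/\sqrt{\log k}$ with probability at least $1-e^{-k/(2\log k)}$.

**(G2)** [15] For $2\le k\le n$ there is a $k$-step graphon $W$ whose sampled graph $G(n,W)$ satisfies $\mathbb E\,\delta_\square(G(n,W),W)\ge c\sqrt{k/(n\log k)}$.

### 2.2 Population dynamics

The Moran model has $n$ individuals with types $\tau_i(s)\in[0,1]$. For each ordered pair of individuals, the first copies the type of the second at rate $1$. This is the rescaled time of [1]. Put $Z^n(s)=n^{-1}\sum_i\delta_{\tau_i(s)}$. We speak of a *sampled start* if the initial types are i.i.d. with law $\mu$. For bounded Borel $\varphi$, the process $\int\varphi\,dZ^n$ is a martingale.

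Let $K(s)$ be the number of initial individuals with descendants at time $s$. Tracing lineages backwards shows that $K(s)$ is distributed as the value at time $s$ of a chain that starts at $n$ and jumps from $l$ to $l-1$ at rate $l(l-1)$. Hence the *fixation time*, at which $K$ reaches $1$, has mean at most $1$. The number of resampling events up to fixation therefore has mean at most $n^2$.

Let $Z$ be the corresponding Fleming–Viot diffusion, with $Z(0)=\mu$. If $\mu$ is carried by $m+1$ points, then $Z$ is the Wright–Fisher diffusion. We use two standard facts; see [7].

**(P1)** On $(0,\infty)$, the process $Z$ is finitely supported and continuous in total variation.

**(P2)** For a sampled start, $Z^n$ and $Z$ can be coupled so that, for each $s$ and given $Z(s)$, the measure $Z^n(s)$ is the empirical measure of $n$ independent draws from $Z(s)$.

### 2.3 Three inequalities

*Contraction* [16, Theorem 4.12]. If $T\subset\mathbb R^k$ is bounded and the $f_i$ are $1$-Lipschitz with $f_i(0)=0$, then

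$$\mathbb E\sup_{v\in T}\Big|\sum_i\varepsilon_if_i(v_i)\Big|\le2\,\mathbb E\sup_{v\in T}\Big|\sum_i\varepsilon_iv_i\Big|.\tag{2.1}$$

*Burkholder's inequality* ([6], in its usual continuous-time form). If $q\ge2$ and $X$ is a martingale with $X(0)=0$ and predictable bracket $\langle X\rangle$, then

$$\mathbb E\sup_s|X(s)|^q\lesssim\mathbb E\langle X\rangle_\infty^{q/2}+\mathbb E\sup_s|X(s)-X(s-)|^q.\tag{2.2}$$

*Poisson–normal coupling.* The quantile coupling of a Poisson variable $P$ of any mean $\lambda\ge0$ with a standard normal variable $\gamma$ satisfies

$$\|P-\lambda-\sqrt\lambda\,\gamma\|_q\lesssim1.\tag{2.3}$$

This is trivial for $\lambda\le1$. For $\lambda>1$, split $P$ into $\lceil\lambda\rceil$ i.i.d. summands and apply the following theorem of Bobkov [4]. A sum of independent centred $X_i$ with total variance $1$ is within $q$-Wasserstein distance $\lesssim(\sum_i\mathbb E|X_i|^{q+2})^{1/q}$ of $\gamma$.

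## 3 Main results

### 3.1 Strong approximation of populations

Let $\mathcal B$ be the set of Borel functions from $[0,1]$ to $[-1,1]$. A *class* is a subset $\Phi\subset\mathcal B$ that is separable in the supremum norm. Put $\|z\|_\Phi=\sup_{\varphi\in\Phi}|\int\varphi\,dz|$ and

$$R_k(\Phi)=\mathbb E\Big\|\sum_{i\le k}\varepsilon_i\delta_{\xi_i}\Big\|_\Phi,\qquad A_n(\Phi)=1+\max_{k\le n}\frac{R_k(\Phi)}{\sqrt k}.$$

**Theorem 3.1.** *For a sampled start, there is a coupling of $Z^n$ and $Z$ such that, for every class $\Phi$,*

$$\mathbb E\sup_{s\ge0}\|Z^n(s)-Z(s)\|_\Phi\le C\,\frac{A_n(\Phi)}{\sqrt n}.$$

For the indicators of intervals $[0,x]$ with $x$ rational, Doob's inequality gives $R_k\le2\sqrt k$. So the distribution functions stay within order $n^{-1/2}$ of each other, uniformly in space and time. If $\mu$ is carried by $m+1$ points, then the indicators of their subsets have $R_k\le\sqrt{(m+1)k}$, which gives the rate $\sqrt{m/n}$ in total variation.

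### 3.2 Graphon dynamics

Let $U_{ij}=U_{ji}$, $i<j$, be i.i.d. uniform on $[0,1]$.

**Frequency-dependent fitness.** We first take the $U_{ij}$ independent of the population, and assume the following.

**(H)** The fitness of type $x$ in a population $z$ is $H_z(x)=\int a(x,y)\,z(dy)$, where $a\colon[0,1]^2\to[0,1]$ is Borel.

**(R)** The function $r\colon[0,1]^4\to[0,1]$ is Borel, satisfies $r(x,y,u,v)=r(y,x,v,u)$, and is $\ell$-Lipschitz in each of the fitness variables $u,v$.

Put $\kappa_z(x,y)=r(x,y,H_z(x),H_z(y))$. In the graph $G^n(s)$, join $i\ne j$ when $U_{ij}<\kappa_{Z^n(s)}(\tau_i(s),\tau_j(s))$. The limiting process is

$$h(s)=[\kappa_{Z(s)},Z(s)].$$

Write $W=\kappa_\mu$ and $Wg(x)=\int W(x,y)g(y)\,\mu(dy)$. Let $\Phi_W$ consist of all $\varphi\in\mathcal B$ that are $1$-Lipschitz for some finite convex combination of the pseudometrics $|Wg(x)-Wg(x')|$, $g\in\mathcal B$. This is a class, because these pseudometrics are totally bounded and $g\mapsto Wg$ is continuous from the separable space $L^1(\mu)$ to the supremum norm.

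**Theorem 3.2.** *Assume (H), (R) and a sampled start. Then $h$ has continuous paths and, under the coupling of Theorem 3.1,*

$$\mathcal E_n:=\mathbb E\sup_{s\ge0}\delta_\square(G^n(s),h(s))\le C\,\frac{\ell+A_n(\Phi_W)}{\sqrt n}.\tag{3.1}$$

*Moreover:*

*(i) If $\mu$ is carried by $m+1$ points, where $1\le m\le\infty$ and $m=\infty$ means no restriction, then*

$$\mathcal E_n\le C(1+\ell)\sqrt{\frac{m_n}{n\log m_n}},\qquad m_n=\min(m+1,n).$$

*(ii) If $W(x,y)=w(\theta(x),y)$, where $\theta\colon[0,1]\to[0,1]$ is Borel and each $w(\cdot,y)$ has total variation at most $V$, then*

$$\mathcal E_n\le C(1+\ell+V)/\sqrt n.$$

*This applies with $\theta=H_\mu$ and $V=\ell$ whenever $r$ depends on the fitnesses only.*

*(iii) Both rates are optimal. For all $m$ and $n$ there is a model as in (i), with $\ell=0$, such that $\mathcal E_n\ge c\sqrt{m_n/(n\log m_n)}$ under every coupling. There is also a model as in (ii), with $\ell=0$ and $V=1$, such that $\mathcal E_n\ge c/\sqrt n$ under every coupling.*

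The universal rate needs no assumption on the initial types.

**Corollary 3.3.** *Assume (H) and (R). For arbitrary deterministic initial types and $\mu=Z^n(0)$, there is a coupling with $\mathcal E_n\le C(1+\ell)/\sqrt{\log n}$.*

**General landscapes.** We now turn to the setting of [1], with any number of types. Let $r$ be a continuous kernel, and let $H^n,H$ be càdlàg processes in $C([0,1],[0,1])$. They may depend on the $U_{ij}$. In $G^n(s)$, join $i\neq j$ when $U_{ij}<r(H^n(s;\tau_i(s)),H^n(s;\tau_j(s)))$, and put $h(s)=[r(H(s;\cdot),H(s;\cdot)),Z(s)]$.

We consider two metrics $\varrho$ on the types, and write $\mathsf W_\varrho$ for the associated $1$-Wasserstein distance:

- $\varrho(x,y)=|x-y|$ with $\mu$ arbitrary, in which case we put $\eta=n^{-1/2}$;
- $\varrho(x,y)=1_{\{x\ne y\}}$ with $\mu$ carried by $m+1\ge2$ points, in which case we put $\eta=\sqrt{m/n}$.

**Theorem 3.4.** *(i) If $(Z^n,H^n)\Rightarrow(Z,H)$, then $G^n\Rightarrow h$ in the Skorohod topology.*

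*(ii) Let the initial types be deterministic and arbitrary. Suppose that $r$ is $\ell$-Lipschitz in each variable and that each $H(s;\cdot)$ is $V$-Lipschitz for $\varrho$. There is a coupling of $Z^n$ and $Z$ such that, however the landscapes are realised jointly with them,*

$$\delta_\square(G^n(s),h(s))\le2\ell\,\|H^n(s)-H(s)\|_\infty+(1+\ell+\ell V)\big(\eta+\mathsf W_\varrho(Z^n(0),\mu)\big)X$$

*for all $s\ge0$, where $\mathbb P(X>\lambda)\le C/\lambda$ for all $\lambda>0$.*

For the discrete metric one can always take $V=1$. Part (i) contains [1, Theorem 3.3] and reaches the limit of [1, Theorem 3.4] in a single step, with no relation imposed between $m$ and $n$. It is close in spirit to [5, Theorem 3.10]. Part (ii) is its quantitative form.

## 4 Examples and remarks

### 4.1 Three examples

**Example 4.1.** Let $\mu$ be Lebesgue measure and $r(x,y,u,v)=W(x,y)$ for any kernel $W$. Then $h$ starts from the arbitrary graphon $W$, and $\mathcal E_n\le C/\sqrt{\log n}$. For the discontinuous kernel $W(x,y)=1_{\{|x-y|\le b\}}$, Theorem 3.2(ii) gives $\mathcal E_n\le C/\sqrt n$. $\square$

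**Example 4.2.** Let $r=uv$ and $a(x,y)=1_{\{x=y\}}$, so that the fitness of a type is its frequency, as in [1, Example 4.2]. Then $\mathcal E_n\le C/\sqrt n$ for every $\mu$. With infinitely many types the landscape is discontinuous, but the limit is not degenerate. Its edge density is $(\sum_xZ(s;\{x\})^2)^2$, which is positive for $s>0$ by (P1). $\square$

**Example 4.3.** Let $r=uv$ and $a(x,y)=1_{\{f(x,y)\ge b\}}$, which is the mutual fitness rule of [1, Example 4.3]. Again $\mathcal E_n\le C/\sqrt n$, for every Borel $f$, every threshold $b$ and every $\mu$. $\square$

### 4.2 Remarks

(a) No choice of initial types can improve on $n^{-1/2}$ in general. Testing the columns of the adjacency matrix against random signs and using Khintchine's inequality shows that every graph on $n$ vertices is at cut distance at least $c/\sqrt n$ from the constant graphon $1/2$.

(b) Theorem 3.2(iii) concerns the worst case over a family of models. We do not claim that (3.1) is sharp for each individual kernel, nor that the dependence on $m$ in Theorem 3.4 is optimal.

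## 5 Proof of main results

### 5.1 Coupling of family sizes

Consider a population of size $\nu$ and a deterministic, non-increasing function $N(s)\in\{1,\dots,\nu\}$. The individuals $1,\dots,N(s)$ are the *leaders* at time $s$. Run the Moran model with one change: whenever a leader is due to copy a non-leader, the non-leader copies the leader instead. The leaders then evolve autonomously. This is a two-level version of the lookdown construction, and the next argument comes from [7].

**Lemma 5.1.** *If the initial types are exchangeable, then the empirical measure process has the same law as in the Moran model. Given the event times and the past of this process, the current types are exchangeable.*

*Proof.* Condition on the event times and use induction over the events. At each event a uniform unordered pair is chosen. Swapping its two types preserves the conditional law of the type vector, so the law of the new vector does not depend on the direction of copying. It is therefore the law produced by an ordinary Moran step, which is exchangeable. Conditioning on the new empirical measure preserves exchangeability. $\square$

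Give individual $i$ the initial label $i$, and let $Y_i(s)$ be the frequency of label $i$ at time $s$. By Lemma 5.1, if $\xi$ is independent of $Y$, then $\sum_iY_i\delta_{\xi_i}$ has the law of $Z^\nu$ with a sampled start. Applying the lemma to randomly permuted labels shows that symmetric functionals of $Y$ may be computed in the ordinary Moran model.

For a vector-valued path $v$ on an interval $I$, put

$$v_i^*=\sup_{s\in I}|v_i(s)|,\qquad S(v)=\mathbb E_\varepsilon\sup_{s\in I}\Big|\sum_i\varepsilon_iv_i(s)\Big|.$$

We say that $I$ has *scale* $t\in[1/\nu,1]$ in each of three cases: $I\subset[t,2t]$; $t=1/\nu$ and $I\subset[0,t]$; $t>1/2$ and $I\subset[t,\infty)$. Let $K_I$ be the number of labels present at the left endpoint of $I$. For a random vector $v$, put

$$[\![v]\!]_q=\Big(t\,\mathbb E\sum_i|v_i|^q\Big)^{1/q}.$$

**Lemma 5.2.** *If $I$ has scale $t$, then for all $q\ge1$,*

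$$\|K_I\|_q\lesssim1/t,\qquad[\![Y^*]\!]_q\lesssim t,\qquad\|S(Y)\|_q\lesssim\sqrt t.$$

*Proof.* If $T_k$ is the time the death chain of Section 2.2 takes to reach $k$, then

$$\mathbb Ee^{k^2T_k/2}\le\exp\Big(\sum_{l>k}\frac{k^2}{l(l-1)}\Big)=e^k.$$

So $\mathbb P(K(t)>k)\le e^{-k}$ for $k\ge4/t$. Together with $K_I\le\nu$, this gives the first bound. If $t>1/2$, the other two follow from $Y_i^*\le1$ and $S(Y)\le1$.

Otherwise $I\subset[0,2t]$. By Hölder's inequality and $t\,\mathbb EK_I\lesssim1$, we may take $q\ge2$ an integer. Doob's inequality in the ordinary Moran model gives $\mathbb E\sum_i(Y_i^*)^q\lesssim\mathbb E\sum_iY_i(2t)^q$. The right side is the probability that $q$ individuals drawn with replacement share a label. They comprise $k$ distinct individuals with probability $\lesssim\nu^{k-q}$, and $k$ lineages merge within time $2t$ with probability $\lesssim t^{k-1}$. The total is $\lesssim t^{q-1}$.

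Finally, $\sum_i\varepsilon_iY_i$ is the mean type in a Moran model with types $\pm1$. It is a martingale with bracket growing at rate at most $2$, jumps at most $2/\nu$, and initial $L^q$-norm $\lesssim\nu^{-1/2}$. Now use (2.2). $\square$

Suppose that the support size of a random vector $v$ has all its $L^q$-norms $\lesssim1/t$. Hölder's inequality then gives

$$\big\||v|_b\big\|_q\lesssim t^{-1/b}[\![v]\!]_{2q},\qquad1\le b\le4,\ q\ge2.\tag{5.1}$$

In particular, $\||Y^*|_1\|_q\lesssim1$.

Let $J=\lfloor\log_2n\rfloor$, $I_j=[2^j/n,2^{j+1}/n)$ for $0\le j<J$, and $I_J=[2^J/n,n)$. Then $I_j$ has scale $2^j/n$.

**Proposition 5.3.** *For every $n'\ge n$, label frequencies $Y,Y'$ of populations of sizes $n,n'$ can be constructed jointly so that $D=Y-Y'$ has the following properties. On $I_j$, with $t=2^j/n$,*

$$\big\||D^*|_b\big\|_3\lesssim\frac{t^{1/2-1/b}}{\sqrt n}\,2^{-j/40}\quad(1\le b\le4),\qquad\|S(D)\|_3\lesssim\frac{2^{-j/40}}{\sqrt n}.$$

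*With probability at least $1-2/n$, $D$ vanishes on $[n,\infty)$.*

*Proof.* On $I_j$ we use the parameters

$$M=2^j=nt,\qquad N=\lceil nM^{-1/10}\rceil,\qquad\sigma=\sqrt{t/n}.$$

Before time $1/n$ take $N=n$, and after time $n$ keep $N$ constant. Divide $I_j$ into equal *steps* of length $\Delta$, where $\tfrac12M^{-1/10}\le n\Delta\le M^{-1/10}$. There are $\lesssim M^3$ steps, and

$$tN\ge M^{9/10},\qquad\sqrt{t\Delta}\le\sigma M^{-1/20},\qquad\frac1n=\sigma M^{-1/2},\qquad1\le\frac1{N\Delta}\le2M^{1/5}.\tag{5.2}$$

Let $\mathcal L$ be the entire history of the leaders. Its law does not depend on the population size $\nu\ge n$. Let $L(s)$ be the vector of label frequencies among the leaders. Steps 1 and 2 concern one population, of size $\nu\in\{n,n'\}$, whose frequencies we denote by $Y$. Throughout, $q\ge2$.

**Step 1: The drift.** By Lemma 5.1, after random relabelling and given $Y(s)$, the count $NL_i(s)$ is hypergeometric with mean $NY_i(s)$. Its central absolute moments are at most the binomial ones [13, Theorem 4]. By Rosenthal's inequality, the conditional $q$-th absolute moment of $L_i-Y_i$ is thus $\lesssim(Y_i/N)^{q/2}+Y_iN^{1-q}$. Since $tN\ge1$, Lemma 5.2 gives, for $s\in I_j$,

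$$[\![L(s)-Y(s)]\!]_q\lesssim\sqrt{t/N},\qquad[\![L(s)]\!]_q\lesssim t.\tag{5.3}$$

On $I_j$, in the filtration of the leaders, $L_i$ is a martingale with bracket rate at most $2L_i$ and jumps of size $1/N$. Sum (2.2) over the labels. Here and below, only the $K(t)$ labels present at time $t$ contribute. We obtain

$$\Big[\!\!\Big[\sup_{s'\in[s,s+1/N]\cap I_j}|L(s')-L(s)|\Big]\!\!\Big]_q\lesssim\sqrt{t/N}+1/N\lesssim\sqrt{t/N},\tag{5.4}$$

where the supremum is taken coordinatewise.

Now condition on $\mathcal L$. A non-leader copies each leader at rate $2$ and each non-leader, including itself, at rate $1$. These events have total rate $\nu^2-N^2$. If $\nu>N$, the label gained and the label lost at such an event are independent, with laws

$$p^+=\frac{\nu Y+NL}{\nu+N},\qquad p^-=\frac{\nu Y-NL}{\nu-N}.$$

Since $(\nu^2-N^2)(p^+-p^-)/\nu=2N(L-Y)$, we have on $I_j$

$$Y(s)=Y(t)+\frac N\nu\big(L(s)-L(t)\big)+2N\int_t^s(L-Y)(s')\,ds'+B(s).\tag{5.5}$$

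Given $\mathcal L$, each $B_i$ is a martingale with bracket rate at most $2Y_i$ and jumps at most $1/\nu$. If $\nu=N$, then (5.5) holds with $B=0$. By (2.2), on each step $[s_0,s_0+\Delta]$,

$$\Big[\!\!\Big[\sup_s|B(s)-B(s_0)|\Big]\!\!\Big]_q\lesssim\sqrt{t\Delta}+1/n\lesssim\sigma M^{-1/20}.\tag{5.6}$$

**Step 2: The noise.** Fix a step $[s_0,s_0+\Delta]$ and put $y=L(s_0)$. For $\gamma\in\mathbb R^n$, let

$$\Gamma(\gamma)_i=\sqrt{y_i}\,\gamma_i-y_i\sum_k\sqrt{y_k}\,\gamma_k,$$

with $\Gamma(\gamma)_i=0$ for $i>n$. We construct a standard normal vector $\gamma$, independent of $\mathcal L$ and of all earlier steps, such that

$$[\![B(s_0+\Delta)-B(s_0)-\sqrt{2\Delta}\,\Gamma(\gamma)]\!]_q\lesssim\sigma M^{-1/4}.\tag{5.7}$$

Condition on $\mathcal L$ and the earlier steps. The number $Q$ of non-leader events in the step is Poisson with mean $\Lambda=(\nu^2-N^2)\Delta$. Take labels $a_l^+,a_l^-$, $l\ge1$, that are i.i.d. with law $y$ and independent of the event times. At the $l$-th event, generate the labels gained and lost from $a_l^+$ and $a_l^-$, through independent maximal couplings of $y$ with $p^+$ and $p^-$. Put $T^\pm(k)=\sum_{l\le k}(e_{a_l^\pm}-y)$, where the $e_i$ are the unit vectors.

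The $i$-th coordinate of $B(s_0+\Delta)-B(s_0)-(T^+(Q)-T^-(Q))/\nu$ is the terminal value of a martingale. Its jumps are at most $2/\nu$, and its bracket rate is at most

$$2\,\frac{\nu^2-N^2}{\nu^2}\big(|p_i^+-y_i|+|p_i^--y_i|\big)\le4\big(|Y_i-L_i|+|L_i-y_i|\big).$$

By (2.2) and (5.2)–(5.4), this vector has $[\![\cdot]\!]_q$-norm

$$\lesssim\sqrt{t\Delta}\,(tN)^{-1/4}+1/n\lesssim\sigma M^{-1/4}.\tag{5.8}$$

Next, let $Q^\pm$ be fresh independent Poisson variables with mean $\Lambda$. The counts $P_i^\pm=\#\{l\le Q^\pm:a_l^\pm=i\}$ are independent Poisson variables with means $\Lambda y_i$. By (2.3), we can write

$$P_i^\pm=\Lambda y_i+\sqrt{\Lambda y_i}\,\gamma_i^\pm+\eta_i^\pm,$$

where the $\gamma_i^\pm$ are independent standard normal variables and $\eta_i^\pm$ has conditional $L^q$-norm $\lesssim1_{\{y_i>0\}}$. Since $Q^\pm=\sum_iP_i^\pm$,

$$T^\pm(Q^\pm)_i=\sqrt\Lambda\,\Gamma(\gamma^\pm)_i+\eta_i^\pm-y_i\sum_k\eta_k^\pm.$$

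Given $Q$ and $Q^\pm$, the difference $T^\pm(Q)_i-T^\pm(Q^\pm)_i$ is, up to sign, a centred binomial variable with parameters $|Q-Q^\pm|$ and $y_i$. Also, $\|Q-Q^\pm\|_q\lesssim1+\sqrt\Lambda$. Hence $T^\pm(Q)_i-\sqrt\Lambda\,\Gamma(\gamma^\pm)_i$ has conditional $L^q$-norm

$$\lesssim1_{\{y_i>0\}}+K(t)y_i+\Lambda^{1/4}\sqrt{y_i}.$$

By Cauchy–Schwarz, $[\![K(t)y]\!]_q\le(t\,\mathbb EK(t)^{2q+1})^{1/(2q)}[\![y]\!]_{2q}\lesssim1$. Using $\Delta\le1/M$, we obtain

$$\nu^{-1}[\![T^\pm(Q)-\sqrt\Lambda\,\Gamma(\gamma^\pm)]\!]_q\lesssim1/n+\sigma\Delta^{1/4}\lesssim\sigma M^{-1/4}.\tag{5.9}$$

Put $\gamma=(\gamma^+-\gamma^-)/\sqrt2$. The conditional variance of $\Gamma(\gamma)_i$ is at most $y_i$. So replacing the coefficient $\sqrt{2\Lambda}/\nu$ by $\sqrt{2\Delta}$ costs $\lesssim\sqrt{t\Delta}\,N^2/n^2\lesssim\sigma M^{-1/4}$. With (5.8) and (5.9), this proves (5.7).

**Step 3: The coupling.** The vectors $\gamma$ of all steps are i.i.d. and independent of $\mathcal L$. Their joint law with $\mathcal L$ is thus the same for $\nu=n$ and $\nu=n'$. Construct both populations with the same $\mathcal L$ and the same vectors $\gamma$, conditionally independently given these. By (5.5), on $I_j$,

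$$D(s)=D(t)-2N\int_t^sD(s')\,ds'+F(s),\qquad F=\Big(\frac Nn-\frac N{n'}\Big)(L-L(t))+B-B'.$$

An interval of length at most $1/N$ consists of at most $2M^{1/5}$ full steps and two partial ones. On full steps the Gaussian terms in (5.7) cancel. On partial steps we use (5.6). By (5.4), the leaders contribute $\lesssim(N/n)\sqrt{t/N}\lesssim\sigma M^{-1/20}$. Therefore

$$[\![F(s)-F(s')]\!]_q\lesssim(1+N|s-s'|)\,\sigma M^{-1/20},\qquad s,s'\in I_j.$$

The linear equation for $D$ has the solution

$$D(s)=e^{-2N(s-t)}\big(D(t)+F(s)\big)+\int_t^s2Ne^{-2N(s-s')}\big(F(s)-F(s')\big)\,ds'.$$

Hence $[\![D(s)]\!]_q\le e^{-2N(s-t)}[\![D(t)]\!]_q+C_q\sigma M^{-1/20}$, with $C_q$ depending only on $q$.

Let $b_j$ be the value of $[\![D(t)]\!]_q/\sigma$ for $I_j$. Lemma 5.2 gives $b_0\lesssim1$. Passing to $I_{j+1}$ multiplies the norm by $2^{1/q}$ and $\sigma$ by $\sqrt2$. Since $Nt\ge1$, we get $b_{j+1}\le e^{-2}b_j+C_q2^{-j/20}$. Thus

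$$[\![D(s)]\!]_q\lesssim\sigma M^{-1/20},\qquad s\in I_j.\tag{5.10}$$

**Step 4: Suprema.** By the equation for $D$, together with (5.4), (5.6) and $N\Delta\le1$, the bound (5.10) also holds for the coordinatewise supremum of $|D|$ over one step. Summing $q$-th powers over the steps gives

$$[\![D^*]\!]_q\lesssim\sigma M^{3/q-1/20}\le\sigma M^{-1/40},\qquad q\ge120.$$

Now (5.1) yields the first claim.

At the left endpoint of a step, Khintchine's inequality, (5.1) and (5.10) give $\|\sum_i\varepsilon_iD_i\|_q\lesssim n^{-1/2}M^{-1/20}$. Over one step, each of the martingales $\sum_i\varepsilon_iY_i$ and $\sum_i\varepsilon_iY_i'$ has oscillation $\lesssim\sqrt\Delta+1/n\lesssim n^{-1/2}M^{-1/20}$ in $L^q$, by (2.2). Summing over the steps with $q=120$ yields the second claim.

Finally, each population has fixed by time $n$ with probability at least $1-1/n$. Individual $1$ is always a leader, so both fix on the same label. $\square$

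### 5.2 Proof of Theorem 3.1

Write $A=A_n(\Phi)$.

**Step 1: Deterministic weights.** We begin with a version of the classical multiplier inequality [19, Section 2.9]. By subadditivity, $R_k(\Phi)\le A(\sqrt k+2k/\sqrt n)$ for all $k$. For a non-negative vector $\rho$, let $k(u)=\#\{i:\rho_i>u\}$. Then $k(u)\le\min(|\rho|_1/u,|\rho|_4^4/u^4)$ and $\int_0^\infty k(u)\,du=|\rho|_1$. Hence

$$\mathbb E\Big\|\sum_i\varepsilon_i\rho_i\delta_{\xi_i}\Big\|_\Phi\le\int_0^\infty R_{k(u)}(\Phi)\,du\lesssim A\,\chi(\rho),\qquad\chi(\rho):=|\rho|_1^{1/3}|\rho|_4^{2/3}+\frac{|\rho|_1}{\sqrt n}.\tag{5.11}$$

Let $d$ be a deterministic bounded path on $I$ with $\sum_id_i=0$, and let $\rho=d^*$. For $\rho_i>0$,

$$d_i\varphi=\frac{(d_i+\rho_i\varphi)^2-(d_i-\rho_i\varphi)^2}{4\rho_i},$$

and $x\mapsto x^2/(4\rho_i)$ is $1$-Lipschitz on $[-2\rho_i,2\rho_i]$. Symmetrisation, (2.1) and (5.11) therefore give

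$$\mathbb E\sup_{s\in I}\Big\|\sum_id_i(s)\delta_{\xi_i}\Big\|_\Phi\lesssim S(d)+A\,\chi(d^*).\tag{5.12}$$

**Step 2: Two finite populations.** Take $(Y,Y')$ from Proposition 5.3, independent of $\xi$. Put $Z^n=\sum_iY_i\delta_{\xi_i}$ and $Z^{n'}=\sum_iY_i'\delta_{\xi_i}$. By (5.12) and the proposition, the expected supremum of $\|Z^n-Z^{n'}\|_\Phi$ over $I_j$ is $\lesssim An^{-1/2}2^{-j/40}$. Over $[n,\infty)$ it is at most $4/n$.

Next consider $[0,1/n]$. Let $\nu\in\{n,n'\}$, and let $y$ be the frequency vector of that population at time $1/n$. Given $y$, the variable $\|Z^\nu(1/n)-\mu\|_\Phi$ has mean $\lesssim A\chi(y)$, by symmetrisation and (5.11). Its variance is $\lesssim|y|_2^2$, by the Efron–Stein inequality. Lemma 5.2 and (5.1) bound the $L^2$-norms of $\chi(y)$ and $|y|_2$ by $C/\sqrt n$. Since $\|Z^\nu-\mu\|_\Phi$ is a submartingale, Doob's inequality gives

$$\mathbb E\sup_{s\le1/n}\|Z^\nu(s)-\mu\|_\Phi\lesssim A/\sqrt n.\tag{5.13}$$

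Adding these estimates yields

$$\mathbb E\sup_{s\ge0}\|Z^n(s)-Z^{n'}(s)\|_\Phi\lesssim A/\sqrt n.\tag{5.14}$$

**Step 3: The limit $n'\to\infty$.** Glue this coupling to the coupling (P2) of $Z^{n'}$ and $Z$. The resulting laws of $(Z^n,Z)$ have fixed marginals, so a subsequence converges weakly. Its limit is our coupling.

Because the marginals are fixed, Lusin's theorem shows that the laws of $(f(Z^n),g(Z))$ converge along this subsequence for all Borel maps $f,g$ into Polish spaces. By (P2), $\int\varphi\,d(Z^{n'}(s)-Z(s))\to0$ in probability for each $s$ and $\varphi$. So (5.14) passes to the limit for any finite set of times and functions. Monotone convergence extends it to all rational times and all of $\Phi$. By (P1) and the right-continuity of $Z^n$ in total variation, rational times suffice. $\square$

### 5.3 Proof of Theorem 3.2

Write $\Phi=\Phi_W$ and $h^\nu(s)=[\kappa_{Z^\nu(s)},Z^\nu(s)]$. A maximal coupling of $z$ and $z'$ shows that

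$$\delta_\square([\kappa_z,z],[\kappa_{z'},z'])\le(2+2\ell)\|z-z'\|_{\rm TV}.\tag{5.15}$$

**Step 1: Deterministic weights.** Let $p,p'$ be deterministic paths of probability vectors on $I$. Put

$$d=p-p',\qquad P=|p^*|_1+|p'^*|_1,\qquad\alpha=\sum_ip_i\delta_{\xi_i},\qquad\beta=\sum_ip_i'\delta_{\xi_i}.$$

We claim that there is a random variable $\Theta\ge0$ such that, throughout $I$,

$$\begin{gathered}\delta_\square([\kappa_\alpha,\alpha],[\kappa_\beta,\beta])\le2\|\alpha-\beta\|_\Phi+\Theta,\\ \mathbb E\Theta\lesssim(1+\ell)\,P\,\big\{S(d)+|d^*|_1\big(S(p)+S(p')\big)\big\}.\end{gathered}\tag{5.16}$$

Fix a time. By the minimax theorem and Kantorovich–Rubinstein duality, there is a transport plan $\pi^\circ$ from the positive part of $d$ to its negative part such that

$$\sup_{g\in\mathcal B}\sum_{i,i'}\pi^\circ(i,i')\,|Wg(\xi_i)-Wg(\xi_{i'})|\le\|\alpha-\beta\|_\Phi.\tag{5.17}$$

Here the dual functions can be taken in $\Phi$ because the pseudometrics are bounded by $2$. Let $\pi$ be $\pi^\circ$ plus the masses $p_i\wedge p_i'$ on the diagonal. This is a coupling of $p$ and $p'$.

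*The kernel $W$.* We adapt the minimax and ghost-sample argument of Bender and Krauthgamer [3]. Let

$$\Psi=\Big\{\sum_if_iW(\xi_i,\cdot):|f_i|\le d_i^*\Big\},\qquad\zeta(\alpha)=\sup_{\psi\in\Psi}\int|\psi|\,d(\alpha-\mu)\ge0.$$

For a vector $b$ with entries in $[-1,1]$, put $b^W_i=\sum_jW(\xi_i,\xi_j)p_jb_j$. By the minimax theorem,

$$\inf_{g\in\mathcal B}\sum_id_i^*\,|b^W_i-Wg(\xi_i)|=\sup_{\psi\in\Psi}\Big(\sum_jp_jb_j\psi(\xi_j)-\int|\psi|\,d\mu\Big)\le\zeta(\alpha).\tag{5.18}$$

Under $\pi\otimes\pi$, the cut norm of $W(\xi_i,\xi_j)-W(\xi_{i'},\xi_j)$ is at most $\sup_b\sum_{i,i'}\pi^\circ(i,i')|b_i^W-b_{i'}^W|$. The marginals of $\pi^\circ$ add up to $|d|\le d^*$, so (5.17) and (5.18) bound this by $\|\alpha-\beta\|_\Phi+\zeta(\alpha)$. Treating the second variable in the same way, we find that $W(\xi_i,\xi_j)-W(\xi_{i'},\xi_{j'})$ has cut norm at most

$$2\|\alpha-\beta\|_\Phi+\zeta(\alpha)+\zeta(\beta).$$

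Let $\xi'$ be an independent copy of $\xi$, and define $\Psi'$ from $\xi'$ as above. The set $\Psi+\Psi'$ contains $\Psi$ and is unchanged when any $\xi_j$ is swapped with $\xi_j'$. Jensen's inequality, random swaps and two uses of (2.1) give

$$\begin{aligned}\mathbb E\sup_I\zeta(\alpha)&\le\mathbb E\sup_{s\in I,\ \psi\in\Psi+\Psi'}\sum_j\varepsilon_jp_j(s)\big(|\psi(\xi_j)|-|\psi(\xi_j')|\big)\\&\lesssim\mathbb E\sup_{s\in I,\ \psi\in\Psi+\Psi'}\Big|\sum_j\varepsilon_jp_j(s)\psi(\xi_j)\Big|\lesssim|d^*|_1S(p).\end{aligned}$$

For the last inequality, expand $\psi$ and treat each $W(\xi_i,\cdot)$ and $W(\xi_i',\cdot)$ separately. The same bound holds for $\beta$, with $p'$ in place of $p$.

*The fitness terms.* Put $e_j=|H_\beta(\xi_j)-H_\mu(\xi_j)|$. It remains to bound the $L^1(\pi\otimes\pi)$-norms of

$$(\kappa_\alpha-\kappa_\beta)(\xi_i,\xi_j)\qquad\text{and}\qquad(\kappa_\beta-W)(\xi_i,\xi_j)-(\kappa_\beta-W)(\xi_{i'},\xi_{j'}).$$

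The second expression vanishes when $i=i'$ and $j=j'$. By (R), the two norms add up to at most

$$2\ell\sum_jp_j|H_\alpha(\xi_j)-H_\beta(\xi_j)|+2\ell\sum_j|d_j|e_j+\ell\,|d|_1\sum_j(p_j+p_j')e_j.$$

For fixed $j$ and $v\in\{d,p'\}$, we have

$$\mathbb E\sup_I\Big|\sum_iv_i\big(a(\xi_j,\xi_i)-H_\mu(\xi_j)\big)\Big|\lesssim S(v).$$

Indeed, the term $i=j$ is at most $v_j^*\le S(v)$. The other terms are independent and centred given $\xi_j$, so symmetrisation and (2.1) apply. The choices $v=d$ and $v=p'$ bound $|H_\alpha(\xi_j)-H_\beta(\xi_j)|$ and $e_j$, respectively. This proves (5.16).

**Step 2: Random weights.** Use the coupling of Section 5.2, and apply (5.16) conditionally on $(Y,Y')$. On $I_j$, Hölder's inequality, Lemma 5.2 and Proposition 5.3 give $\mathbb E\Theta\lesssim(1+\ell)n^{-1/2}2^{-j/40}$. The interval $[n,\infty)$ contributes at most $2/n$.

On $[0,1/n]$, we compare $h^\nu(s)$ with $h^\nu(0)$ for $\nu\in\{n,n'\}$, and then $h^n(0)$ with $h^{n'}(0)$. For the first comparison, cover $[0,1/n]$ by $[0,1/\nu]$ and one subinterval of each scale $t=2^l/\nu\le1/n$. Lemma 5.2 gives $\mathbb E\Theta\lesssim(1+\ell)\sqrt t$ on each of these, and the sum is $\lesssim(1+\ell)/\sqrt n$. In the second comparison the weights are constant and uniform, so again $\mathbb E\Theta\lesssim(1+\ell)/\sqrt n$.

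All the $\Phi$-norms are controlled by (5.13) and (5.14). Hence

$$\mathbb E\sup_{s\ge0}\delta_\square(h^n(s),h^{n'}(s))\lesssim(\ell+A_n(\Phi))/\sqrt n.$$

Under (P2), $h^{n'}(s)\to h(s)$ in probability for each $s$. This follows from (G1), (R) and the variance bound $\mathbb E\int|H_{z_k}-H_z|\,dz_k\le2/\sqrt k$. The map $z\mapsto[\kappa_z,z]$ is Borel, since its subgraph densities are. So Step 3 of Section 5.2, together with (5.15), gives

$$\mathbb E\sup_{s\ge0}\delta_\square(h^n(s),h(s))\lesssim(\ell+A_n(\Phi))/\sqrt n.\tag{5.19}$$

**Step 3: The edges.** Extend the coupling by drawing the individual types from their conditional law given $Z^n$, and adding independent $U_{ij}$. For a symmetric matrix $\vartheta$ with entries in $[0,1]$, and sets $A,B\subset\{1,\dots,n\}$, put

$$X(\vartheta;A,B)=\sum_{i\in A,\ j\in B,\ i\ne j}\big(1_{\{U_{ij}<\vartheta_{ij}\}}-\vartheta_{ij}\big).\tag{5.20}$$

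By Hoeffding's lemma, this is sub-Gaussian with variance proxy at most $n^2$. If $Q$ is the number of events up to fixation, then at most $Q+1$ matrices of edge probabilities ever occur. They are independent of the $U_{ij}$, and $\mathbb EQ\le n^2$. Maximising over these matrices and the $4^n$ pairs $(A,B)$ gives, for any initial types,

$$\mathbb E\sup_{s\ge0}\delta_\square(G^n(s),h^n(s))\lesssim\frac1n+\frac1n\,\mathbb E\sqrt{n+\log(Q+1)}\lesssim\frac1{\sqrt n}.\tag{5.21}$$

With (5.19), this proves (3.1).

**Step 4: Proof of (i).** As in [15], we use weak regularity in the sense of Frieze and Kannan [10]. Fix $k\le n$ and an integer $l\ge1$. Let $\omega=\sum_{i\le k}\varepsilon_i\delta_{\xi_i}$, let $|\omega|$ be its variation measure, and let $\|\omega\|$ be the mass of $|\omega|$. For a partition $\mathcal P$ of the support of $\omega$, let $E_{\mathcal P}$ denote averaging over cells with respect to $|\omega|$.

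There is a partition with at most $2^l$ cells, depending on $\omega$ only through $|\omega|$, such that

$$\sup_{g\in\mathcal B}\int|Wg-E_{\mathcal P}Wg|\,d|\omega|\le\|\omega\|/\sqrt l.$$

To find it, start with one cell. If some $g$ violates the bound, split every cell according to the sign of $Wg-E_{\mathcal P}Wg$. By Cauchy–Schwarz, this increases $\|\omega\|^{-1}\iint(E_{\mathcal P}W(\cdot,y))^2\,d|\omega|\,\mu(dy)$ by more than $1/l$. That quantity lies in $[0,1]$, so there are fewer than $l$ rounds.

For $\varphi\in\Phi$, the Lipschitz condition and the triangle inequality now give $\int|\varphi-E_{\mathcal P}\varphi|\,d|\omega|\le2\|\omega\|/\sqrt l$. Hence

$$\|\omega\|_\Phi\le\sum_{B\in\mathcal P}|\omega(B)|+2\|\omega\|/\sqrt l.$$

Given $|\omega|$, the signs of the atoms of $\omega$ are independent and uniform. Moreover, $\mathbb E\sum_x\omega(\{x\})^2=k$, and there are at most $m_n$ atoms. By Cauchy–Schwarz,

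$$R_k(\Phi)\le\sqrt{2^lk}+2\sqrt{m_nk/l}.$$

Taking $l=\lceil\tfrac12\log_2m_n\rceil$ gives $A_n(\Phi)\lesssim\sqrt{m_n/\log m_n}$, which proves (i).

**Step 5: The remaining claims.** For (ii), order $\xi_1,\dots,\xi_k$ by their values of $\theta$. Along this order every $Wg$, and hence every $\varphi\in\Phi$, has variation at most $V$. Summation by parts and Doob's inequality give $R_k(\Phi)\le2(1+V)\sqrt k$.

For (iii), represent the graphon in (G2), with $k=m_n$, by a step kernel $W$ and a measure $\mu$ on $m_n$ points. Take $r(x,y,u,v)=W(x,y)$. Then $h(0)$ is this deterministic graphon and $G^n(0)$ is sampled from it. So the lower bound holds under every coupling. The case $k=2$ gives the second assertion.

Finally, $h$ is continuous on $(0,\infty)$ by (P1) and (5.15). Since $G^n$ is constant near time $0$, we have $\mathbb E\limsup_{s\downarrow0}\delta_\square(h(s),h(0))\le2\mathcal E_n$ for every $n$. The right side tends to zero by (i). $\square$

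### 5.4 Proof of Corollary 3.3

We may assume that $n$ is large. Permute the initial types at random and run the construction of Section 5.1 with $N\equiv k=\lceil n^{1/3}\rceil$. The leaders form a Moran model of size $k$, whose initial types are within total variation distance $k^2/n$ of a sampled start. By (5.19) and Step 4 above, their process $h^k$ can be coupled with $h$ so that

$$\mathbb E\sup_{s\ge0}\delta_\square(h^k(s),h(s))\lesssim(1+\ell)/\sqrt{\log n}.$$

By Lemma 5.1, after any fixed number of events the leaders' types are a sample without replacement from the current population $z$. Such a sample arises from $k$ independent draws of individuals by redrawing the repeats. Let $z_k$ be the empirical type distribution of the independent draws. Each of the following fails with probability $O(n^{-4})$:

- There are at most $\sqrt k$ repeats. This fails with probability at most $(k^2/n)^{\sqrt k}$.
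- The bound (G1) holds for the kernel $\kappa_z$.
- $|H_{z_k}-H_z|\le k^{-1/4}$ on the support of $z$. By Hoeffding's inequality, this fails with probability at most $2ne^{-2\sqrt k}$.

When all three hold, (R) and (5.15) give $\delta_\square(h^n,h^k)\lesssim(1+\ell)/\sqrt{\log n}$. Take a union bound over the initial state and the first $n^3$ events. Fixation has occurred by then with probability at least $1-1/n$, and afterwards $h^n=h^k$. The claim now follows from (5.21). $\square$

### 5.5 Proof of Theorem 3.4

**Step 1: The edges.** For $u\in[0,1]^n$, let $\vartheta(u)_{ij}=r(u_i,u_j)$. With the notation (5.20), put

$$\Omega_n=n^{-2}\sup_{u,A,B}|X(\vartheta(u);A,B)|.$$

Whatever the landscapes, for all $s$,

$$\delta_\square\big(G^n(s),[r(H^n(s;\cdot),H^n(s;\cdot)),Z^n(s)]\big)\le\Omega_n+1/n.\tag{5.22}$$

Suppose first that $r$ is $\ell$-Lipschitz. Let $\vartheta^l(u)_{ij}$ be the supremum of $r$ over the dyadic square of side $2^{-l}$ that contains $(u_i,u_j)$. For $l\ge1$, the increment $X(\vartheta^l;A,B)-X(\vartheta^{l-1};A,B)$ is a sum of independent bounded centred terms with total variance $\lesssim\ell2^{-l}n^2$. As $(u,A,B)$ varies, there are at most $2^{(l+2)n}$ such increments. By Bernstein's inequality, their expected maximum modulus is

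$$\lesssim\sqrt{\ell\,l\,2^{-l}}\;n^{3/2}+ln.$$

Level $0$ contributes $\lesssim n^{3/2}$. At level $l=\lceil\log_2n\rceil$, monotonicity gives $X(\vartheta;A,B)\le X(\vartheta^l;A,B)+2\ell n$. Using infima in place of suprema gives the corresponding lower bound. Summing over the levels yields

$$\mathbb E\,\Omega_n\lesssim(1+\ell)/\sqrt n.\tag{5.23}$$

A continuous $r$ lies between two Lipschitz kernels that are arbitrarily close in supremum norm. The same monotonicity then gives $\mathbb E\,\Omega_n\to0$. By uniform continuity, the map $(z,f)\mapsto[r(f(\cdot),f(\cdot)),z]$ is continuous for the weak and uniform topologies. Part (i) follows from (5.22) and the continuous mapping theorem.

**Step 2: The types.** Match the given initial types optimally, for the cost $\varrho$, with $\xi_1,\dots,\xi_n$. Run both populations with the same resampling events, and call the second empirical measure process $\widehat Z^n$. It has the law of a Moran process with a sampled start.

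The average $\varrho$-distance between matched individuals is a non-negative martingale that dominates $\mathsf W_\varrho(Z^n,\widehat Z^n)$. Its mean is at most $\mathsf W_\varrho(Z^n(0),\mu)+C\eta$.

Couple $\widehat Z^n$ with $Z$ by Theorem 3.1. For the Euclidean metric, $\mathsf W_\varrho$ is at most the uniform distance between distribution functions. For the discrete metric, it is the total variation distance. In both cases $\mathbb E\sup_s\mathsf W_\varrho(\widehat Z^n(s),Z(s))\lesssim\eta$. The inequalities of Doob and Markov now give

$$\mathbb P\Big(\sup_{s\ge0}\mathsf W_\varrho(Z^n(s),Z(s))>\lambda\big(\eta+\mathsf W_\varrho(Z^n(0),\mu)\big)\Big)\le C/\lambda.$$

By (5.22) and the Lipschitz assumptions,

$$\delta_\square(G^n(s),h(s))\le\Omega_n+\frac1n+2\ell\,\|H^n(s)-H(s)\|_\infty+2\ell V\,\mathsf W_\varrho(Z^n(s),Z(s)).$$

Together with (5.23), this proves (ii). $\square$
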